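\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{question}{Question}
\numberwithin{equation}{section}

\newcommand\R{\mathbf R}
\newcommand\Z{\mathbf Z}
\newcommand\bdy{\partial}
\newcommand\from{\colon}
\newcommand\wh{\widehat}
\newcommand\HH{\mathcal H}
\newcommand\MM{\mathcal M}
\DeclareMathOperator{\cl}{cl}

\title{Ending Laminations of Free Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The boundary points of the free factor graph of a finite rank free group $F$ correspond to the dual laminations of arational $\R$-trees. We characterize these laminations without reference to trees. A lamination $L$ is dual to an arational tree if and only if $L$ defines an equivalence relation on $\bdy F$, no leaf of $L$ is carried by a proper free factor, and $\bdy F/L$ is connected and has a cut point. Thus one cut point forces the quotient to be a dendrite, and forces the action on it to preserve an $\R$-tree metric. We also characterize the dual laminations of all trees with dense orbits in the boundary of outer space: the quotient must be a dendrite with no infinitesimal arc. An example shows that the last condition cannot be omitted.
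\end{abstract}

\tableofcontents

\section{Introduction}

A point at infinity of the curve graph of a hyperbolic surface can be described in two languages. It is an ending lamination, meaning a minimal geodesic lamination that fills the surface \cite{Klarreich}. It is also a class of $\R$-trees, those dual to the transverse measures on that lamination. The first description is intrinsic: one recognizes an ending lamination by inspecting its leaves, and the existence of a transverse measure is a theorem.

For a free group $F$ of finite rank $r\ge2$, the theory has been built in the second language. Coulbois, Hilion, and Lustig \cite{CHL} define a \emph{lamination} to be a nonempty closed subset of
$$\bdy^2F=\{(\xi,\eta)\in\bdy F\times\bdy F \mid \xi\ne\eta\}$$
that is invariant under $F$ and under exchange of coordinates. To each tree $T$ in the boundary of outer space they associate a \emph{dual lamination} $L(T)$. For $r\ge3$, Bestvina and Reynolds \cite{BR} and Hamenst\"adt \cite{Ham} identify the boundary of the free factor graph with the set of arational trees, two trees being identified when their dual laminations agree. The laminations that occur here may be called the \emph{ending laminations} of $F$.

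This leaves the problem of saying which laminations are dual to trees, and in particular which are ending laminations. On a surface the decisive property is that leaves do not cross. That property has no meaning in the Cantor set $\bdy F$, and we know of no published substitute. We solve the problem for ending laminations, and more generally for trees with dense orbits. We do not discuss trees that have a simplicial part.

\subsection{Characterizations of ending laminations.}

A leaf $(\xi,\eta)$ is \emph{carried} by a finitely generated subgroup $A$ if $\xi,\eta\in\bdy A$. It \emph{fills} if it is carried by no proper free factor. A lamination $L$ is \emph{transitive} if its union with the diagonal is an equivalence relation on $\bdy F$. In that case the \emph{decomposition space} $X_L=\bdy F/L$ is compact and metrizable. There are three candidates for the definition of an ending lamination.

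\paragraph{Trees.} A tree in the boundary of outer space is \emph{arational} if each nontrivial proper free factor acts freely and simplicially on its minimal subtree \cite{Reynolds}.
\begin{description}
\item[Definition (1): Dual laminations.] $L=L(T)$ for some arational tree $T$.
\end{description}

\paragraph{Dendrites.} A \emph{continuum} is a compact, connected, metrizable space. A \emph{dendrite} is a locally connected continuum containing no circle. Collapsing the leaves of an ending lamination of a closed surface turns the circle at infinity into a dendrite, which suggests:
\begin{description}
\item[Definition (2): Dendrites.] $L$ is transitive, every leaf fills, and $X_L$ is a dendrite.
\end{description}

\paragraph{Cut points.} On a surface each leaf separates the hyperbolic plane, and is not crossed by any other leaf. The weakest trace of this in the decomposition space is:
\begin{description}
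\item[Definition (3): One cut point.] $L$ is transitive, every leaf fills, and $X_L$ is connected and has a cut point.
\end{description}

\subparagraph{Remark.} A cut pair would not suffice. The lifts of the boundary curve of a surface with one boundary component form a transitive lamination all of whose leaves fill, and its decomposition space is a circle.

\subsection{The main theorems.}

\begin{theorem}\label{ThmEnding}
For any lamination $L$ of $F$, Definitions (1), (2), and (3) are equivalent. In particular, for $r\ge3$ the boundary of the free factor graph is in natural bijection with the set of laminations satisfying Definition~(3).
\end{theorem}

Here is what this says about limit sets.

\begin{corollary}\label{CorLimitSet}
Let $F$ act properly by isometries on a proper geodesic hyperbolic space, with a Cannon--Thurston map from $\bdy F$ onto the limit set. Suppose that the orbit map of each proper free factor is a quasi-isometric embedding, and that the limit set is connected and has a cut point. Then there is an arational tree $T$ such that the Cannon--Thurston map identifies exactly the ends of the leaves of $L(T)$. In particular the limit set is a dendrite.
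\end{corollary}

When leaves need not fill, there is one further obstruction. Suppose that $F$ acts on a dendrite $X$. An \emph{inner arc} is a nondegenerate arc whose endpoints are cut points of $X$. A \emph{step function} is a real linear combination of indicator functions of inner arcs, taken modulo changes at finitely many points. Write $u\preceq v$ if there are finitely many step functions $w_i$ and elements $g_i\in F$ such that
$$u\le v+\sum_i(g_iw_i-w_i).$$
Informally, $u$ can be cut into pieces and moved under $v$. An inner arc $\alpha$ is \emph{infinitesimal} if there is a step function $v$ such that $n1_\alpha\preceq v$ for all $n\ge1$.

\begin{theorem}\label{ThmDense}
A lamination $L$ is the dual lamination of a tree with dense orbits in the boundary of outer space if and only if $L$ is transitive and $X_L$ is a nondegenerate dendrite with no infinitesimal arc.
\end{theorem}

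Section~\ref{SecExample} exhibits a transitive lamination in rank~$3$ whose decomposition space is a dendrite that has infinitesimal arcs.

Theorem~\ref{ThmEnding} comes from the following description of arbitrary decomposition spaces with a cut point. Local connectivity is not assumed. The compactification $\wh T=X_{L(T)}$ is reviewed in Section~\ref{SecTrees}.

\begin{theorem}\label{ThmDichotomy}
Let $L$ be a transitive lamination such that $X_L$ is connected and has a cut point, and let $\pi\from\bdy F\to X_L$ be the quotient map. At least one of the following holds.
\begin{description}
\item[(a)] $F$ has a nontrivial minimal action without inversions on a simplicial tree, of one of two kinds. Either edge stabilizers are trivial and each end of each leaf of $L$ lies in the boundary of a vertex stabilizer, or edge stabilizers are nontrivial and $L$ contains the axis of each nontrivial element that fixes an edge.
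\item[(b)] There is a tree $T$ with dense orbits in the boundary of outer space such that $L\subset L(T)$. Each fiber of the induced map $X_L\to\wh T$ is a point, except possibly over a point with noncyclic stabilizer $P$, where the fiber is connected and equals $\pi(\bdy P)$.
\end{description}
\end{theorem}

\subsection{Relations to earlier work.}

The implication (1)$\implies$(2) is known; it combines \cite{CHLobs,CHL} with \cite{Reynolds}. Our contribution is the passage from the lamination back to the tree.

\paragraph{Work of Bowditch, Levitt, and Dru\c tu--Sapir.} The idea of converting the cut points of a continuum into a tree, and of using convergence dynamics to exclude nesting, is due to Bowditch \cite{Bowditch}; see also Papasoglu and Swenson \cite{PS}. Levitt \cite{LevittNesting} proved that a finitely presented group with a nontrivial non-nesting action on a real tree has a nontrivial isometric action on some $\R$-tree. Dru\c tu and Sapir \cite{DS} proved a version for finitely generated groups. These results are designed to produce splittings, and the mere existence of an isometric action says nothing when the group is free. We need a tree that receives an equivariant map with connected fibers from the given continuum, so we construct the invariant measure directly. The counting method is the classical one for Haar measure. That the absence of contraction gives invariant measures in dimension one goes back to Sacksteder \cite{Sacksteder}.

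\paragraph{Line patterns and hyperbolic extensions.} When $L$ consists of finitely many orbits of periodic leaves, the relation between small cut sets of $X_L$ and splittings of $F$ was studied by Otal \cite{Otal} and Cashen \cite{Cashen}. Alternative~(a) belongs to that circle of ideas. Dowdall, Kapovich, and Taylor \cite{DKT} proved that the laminations which Mitra associates to a hyperbolic extension of $F$ are dual to arational trees when the monodromy group is convex cocompact. For an arbitrary hyperbolic extension, Field \cite{Field} proved that the corresponding quotients of $\bdy F$ are dendrites. Theorem~\ref{ThmDichotomy} applies to all such nondegenerate quotients.

\subsection{Contents and proofs.}

\paragraph{Section \ref{SecPrelim}, Preliminaries.} We record elementary facts about decomposition spaces and cut points, and state the results on dual laminations that we use.

\paragraph{Section \ref{SecHalf}, Half-spaces.} The cut points of $X_L$ give a nested family of subsets of a fixed orbit. We study the closure of this family.

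\paragraph{Section \ref{SecMeasures}, Invariant measures and their trees.} A minimal set of half-spaces is either discrete or carries a nonatomic invariant measure. In the second case Proposition~\ref{PropMonotone} gives a map from $X_L$ to a compactified $\R$-tree.

\paragraph{Section \ref{SecDichotomy}, The two alternatives.} We prove Theorem~\ref{ThmDichotomy} and examine it when every leaf fills.

\paragraph{Section \ref{SecDendrites}, Infinitesimal arcs.} We prove the sufficiency in Theorem~\ref{ThmDense} and give the example.

\begin{proof}[The Proof of Theorem \ref{ThmEnding}]
\emph{Definition (1) implies Definition (2):} This follows from Facts~\ref{FactQ} and~\ref{FactArational}.

\emph{Definition (2) implies Definition (3):} Since every leaf fills, $L\ne\bdy^2F$. So the dendrite $X_L$ is nondegenerate, and it has a cut point.

\emph{Definition (3) implies Definition (1):} Apply Theorem~\ref{ThmDichotomy}. Lemma~\ref{LemNotA} excludes~(a). Let $T$ be given by~(b). By Lemma~\ref{LemCyclic} its point stabilizers are trivial or cyclic. Thus $X_L\to\wh T$ is injective, which means that $L=L(T)$. By Fact~\ref{FactArational}, $T$ is arational.
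\end{proof}

\begin{proof}[The Proof of Corollary \ref{CorLimitSet}]
The pairs identified by the Cannon--Thurston map form a transitive lamination, whose decomposition space is the limit set. The map is injective on the boundary of each proper free factor, so every leaf fills. Apply Theorem~\ref{ThmEnding}.
\end{proof}

\begin{proof}[The Proof of Theorem \ref{ThmDense}]
Suppose that $L=L(T)$, where $T$ has dense orbits. By Fact~\ref{FactQ}, $L$ is transitive, $X_L=\wh T$ is a nondegenerate dendrite, and its inner arcs lie in $T$. Integration with respect to length respects $\preceq$, and is finite and positive on each inner arc. So no arc is infinitesimal. The converse is Proposition~\ref{PropArchimedean}.
\end{proof}

\subsection{Problems and questions}

In Theorem~\ref{ThmEnding} local connectivity is obtained only at the end of the proof.

\begin{question}
Is every connected decomposition space $X_L$ locally connected?
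\end{question}

All of our spaces come with an equivariant map from $\bdy F$.

\begin{question}
Does every minimal convergence action of $F$ on a dendrite admit a continuous equivariant map from $\bdy F$?
\end{question}

\section{Preliminaries}\label{SecPrelim}

\subsection{Decomposition spaces}

Fix a free basis of $F$. Each $g\ne1$ has attracting and repelling points $g^+,g^-\in\bdy F$. We call $(g^-,g^+)$ the \emph{axis} of $g$. Axes are dense in $\bdy^2F$.

Let $L$ be transitive, let $X=X_L$, and let $\pi\from\bdy F\to X$ be the quotient map. Write $g_\pm=\pi(g^\pm)$. Thus $g_+=g_-$ exactly when the axis of $g$ is a leaf.

\begin{lemma}\label{LemDynamics}
Every orbit in $X$ is dense. Moreover:
\begin{enumerate}
\item If $g\ne1$ and $p\ne g_-$ then $g^np\to g_+$. In particular $g$ fixes no point other than $g_\pm$, and any closed set $C$ with at least two points and with $gC\subset C$ contains $g_+$.
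\item For nonempty open sets $U,V\subset X$ there is $g\in F$ with $g(X-U)\subset V$.
\item If $g_+\ne g_-$ then $\pi^{-1}(g_+)=\{g^+\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Density of orbits and (1) descend from $\bdy F$. For (2) take a high power of an element whose axis lies in $\pi^{-1}U\times\pi^{-1}V$. For (3), the fiber is closed and $g$-invariant. If it contains $\xi\ne g^+$ then it contains $\lim g^{-n}\xi=g^-$.
\end{proof}

\subsection{Trees and dual laminations}\label{SecTrees}

The boundary of outer space consists of the homothety classes of nontrivial, minimal, very small isometric actions of $F$ on $\R$-trees which are not both free and simplicial. An action with trivial arc stabilizers is very small. The dual lamination $L(T)$ is the intersection, over $\epsilon>0$, of the closures of the sets of axes of nontrivial elements with translation length less than $\epsilon$.

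Let $\overline T$ be the metric completion of $T$, and let $\wh T=\overline T\cup\bdy T$. A \emph{direction} at $t\in\wh T$ is a class of points of $\wh T-\{t\}$, two points being equivalent if the arc between them misses $t$. The directions generate the \emph{observers' topology} on $\wh T$.

\begin{fact}[\cite{LL,CHLobs,CHL}]\label{FactQ}
Let $T$ be a tree with dense orbits in the boundary of outer space.
\begin{enumerate}
\item Arc stabilizers are trivial, and $\wh T$ is a dendrite whose cut points are the points of $T$.
\item There is a continuous equivariant surjection $Q\from\bdy F\to\wh T$ such that, for $\xi\ne\eta$, we have $Q(\xi)=Q(\eta)$ if and only if $(\xi,\eta)\in L(T)$.
\item Each point of $\bdy T$ has one preimage. If $g$ is hyperbolic in $T$ then $Q(g^+)$ is its attracting end.
\item If $g_n\to\xi$ in $F\cup\bdy F$, and if $g_ny\to y'$ in the metric of $\overline T$ for some $y\in T$, then $Q(\xi)=y'$.
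\end{enumerate}
\end{fact}

In the next statement, finite generation is due to Gaboriau and Levitt. The last assertion follows from the bound of Coulbois and Hilion on the $Q$-index.

\begin{fact}[\cite{GL,CH}]\label{FactFibers}
With $T$ as in Fact~\ref{FactQ}, the stabilizer $P$ of a point $t\in\overline T$ is finitely generated, $\bdy P\subset Q^{-1}(t)$, and $Q^{-1}(t)-\bdy P$ is a finite union of $P$-orbits.
\end{fact}

The decomposition of a tree into simplicial edges and subtrees with dense orbits gives:

\begin{fact}[\cite{LevittGraphs,GL}]\label{FactEdge}
A nontrivial minimal $F$-tree with trivial arc stabilizers either has dense orbits, or contains a nondegenerate arc which has no branch point and meets each orbit at most once.
\end{fact}

\begin{fact}[\cite{Reynolds,BR}]\label{FactArational}
Arational trees have dense orbits. A tree $T$ with dense orbits in the boundary of outer space is arational if and only if every leaf of $L(T)$ fills.
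\end{fact}

\subsection{Cut points}\label{SecCut}

Let $X$ be a continuum. A \emph{separation} $(z;U,V)$ is a partition of $X-\{z\}$ into two nonempty open sets. Collapsing $V$ to $z$ is a retraction of $X$ onto $U\cup\{z\}$. Hence $U\cup\{z\}$ is a continuum, and its intersection with any connected subset of $X$ is connected or empty.

A \emph{branch} at a cut point $z$ is a class of points of $X-\{z\}$, two points being equivalent if no separation at $z$ divides them. Each connected set missing $z$ lies in one branch, and the union of a branch with $z$ is closed. A \emph{side} at $z$ is a branch or the complement in $X$ of a branch. Two subsets $E,E'$ of a set are \emph{nested} if one of the four intersections of $E$ or its complement with $E'$ or its complement is empty.

\begin{lemma}\label{LemNested}
Let $E,E'$ be sides at distinct points $z,z'$, with $z'\notin E$ and $z\notin E'$. Then $E$ lies in the branch at $z'$ that contains $z$, and $E\cap E'=\emptyset$. Consequently any two sides are nested.
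\end{lemma}

\begin{proof}
If $p\in E-\{z\}$ then $p$ and $z'$ lie in different branches at $z$. Choose a separation $(z;U,V)$ with $p\in U$ and $z'\in V$. The continuum $U\cup\{z\}$ misses $z'$, so $p$ and $z$ lie in the same branch at $z'$. That branch misses $E'$, because $z\notin E'$.

Two sides at distinct points satisfy the hypothesis after taking complements as needed. Two sides at the same point are nested because distinct branches are disjoint.
\end{proof}

\section{Half-spaces}\label{SecHalf}

\emph{Until Section~\ref{SecExample} we fix a transitive lamination $L$ such that $X=X_L$ is connected and has a cut point $x$, and we let $O=Fx$.} Thus $O$ is a countable dense set of cut points. For $H\subset O$ we write $\cl(H)$ for the closure in $X$.

The language of this section is that of protrees \cite{Dunwoody} and measured walls \cite{CMV}, but no results on these are needed.

\subsection{Intervals}

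Let $\HH_0$ be the collection of sets $E\cap O$, other than $\emptyset$ and $O$, where $E$ is a side at any cut point of $X$. Let $\HH$ be the closure of $\HH_0$ in $2^O-\{\emptyset,O\}$, for the product topology. Its elements are called \emph{half-spaces}. Any two of them are nested, since failure of nesting is witnessed by four points. The group $F^*=F\times\Z/2$ acts on $\HH$, the second factor by complementation.

For $a,b\in O$ put
$$[a|b]=\{H\in\HH\mid a\in H,\ b\notin H\}.$$
This set is compact and open, and it is totally ordered by inclusion. Every $F$-orbit in $\HH$ meets the compact set $\bigcup_s[x|sx]$, where $s$ ranges over the basis elements and their inverses. By Zorn's lemma, each nonempty closed $F^*$-invariant subset of $\HH$ therefore contains a minimal one.

An \emph{interval} is a compact open subset of some $[a|b]$ which is convex for inclusion. Intervals form a countable basis for the topology. The intersection of two intervals is an interval, and their difference is a disjoint union of at most two intervals. A nonempty interval has a least and a greatest element. It can be written as
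\begin{equation}\label{EqInterval}
\{H\in\HH\mid a,c\in H,\ \ b,d\notin H\}.
\end{equation}
To see this, choose $c$ in its least element but not in the preceding element of $[a|b]$, with $c=a$ if there is none, and choose $d$ symmetrically.

By compactness, any finitely additive function from intervals to $[0,\infty)$ is countably additive. It therefore extends to a Radon measure on $\HH$.

\subsection{Chains of half-spaces}

\begin{lemma}\label{LemFat}
Each half-space contains $W\cap O$ for some nonempty open set $W\subset X$. In particular each half-space is infinite.
\end{lemma}

\begin{proof}
Let $a\in H$ and choose a separation $(a;U,V)$. We claim that any side $E$ containing $a$ contains $U$ or $V$. If $E$ is a side at $a$, it is the complement of a branch, and the claim is clear. If $E$ is a side at $z\ne a$, then one of the continua $U\cup\{a\}$, $V\cup\{a\}$ misses $z$, and that continuum lies in $E$. Now write $H$ as a limit of elements of $\HH_0$ and pass to a subsequence.
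\end{proof}

\begin{lemma}\label{LemGap}
If $H_1\subsetneq\cdots\subsetneq H_{11}$ are half-spaces, there is a separation $(z;U,V)$ with $\cl(H_1)\subset U$ and $\cl(O-H_{11})\subset V$.
\end{lemma}

\begin{proof}
Choose $a_0,\dots,a_{11}\in O$ so that $a_j\in H_i$ exactly when $j<i$. For $2\le i\le10$ choose a side of $X$ which contains the same points $a_j$ as $H_i$. By nestedness these nine sides strictly increase. At most two of them are sides at the same point. We may therefore select five of them, $E_1\subsetneq\cdots\subsetneq E_5$, at distinct points $z_1,\dots,z_5$. Nestedness also gives $H_1\subset E_1$ and $E_5\cap O\subset H_{11}$.

For $i<j$, the only empty intersection among the four determined by $E_i,E_j$ is $E_i\cap(X-E_j)$. By Lemma~\ref{LemNested} it follows that $z_j\notin E_i$ and $z_i\in E_j$. So for $i=2,3,4$ the points $z_{i-1},z_{i+1}$ lie in different branches at $z_i$. Choose a separation $(z_i;U_i,V_i)$ with $z_{i-1}\in U_i$ and $z_{i+1}\in V_i$. By the same lemma, $E_{i-1}\subset U_i$ and $X-E_{i+1}\subset V_i$.

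The continuum $U_2\cup\{z_2\}$ contains $H_1$ and $z_2$ and misses $z_3$, so it lies in $U_3$. Likewise $V_4\cup\{z_4\}$ contains $O-H_{11}$ and lies in $V_3$. Take the separation $(z_3;U_3,V_3)$.
\end{proof}

\begin{corollary}\label{CorNoNesting}
\quad
\begin{enumerate}
\item No element of $F^*$ maps an infinite interval properly into itself.
\item A half-space that is not isolated in $\HH$ has trivial stabilizer in $F$.
\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that infinitely many half-spaces lie between $H\subset H'$, and that $g\in F$ satisfies $gH\subset H$ and $gH'\supset H'$. The sets $\cl(H)$ and $\cl(O-H')$ are disjoint by Lemma~\ref{LemGap} and infinite by Lemma~\ref{LemFat}. Each is mapped into itself by $g$. By Lemma~\ref{LemDynamics}(1), $g=1$.

For (1), suppose that $\gamma J\subsetneq J$. Apply this observation to $g=\gamma^{-2}\in F$ and to the least and greatest elements of $J$. It gives $\gamma^2=1$, contradicting $\gamma^2J\subsetneq J$.

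For (2), let $H\in[a|b]$ be nonisolated, with $gH=H$. After complementing if necessary, there is a strictly increasing sequence $H_n\to H$ in $[a|b]$. For large $n$ we have $gH_n\in[a|b]$, so one of $g,g^{-1}$ maps $H_n$ into itself. Apply the observation to $H_n\subset H$.
\end{proof}

\section{Invariant measures and their trees}\label{SecMeasures}

\subsection{Construction of a measure}

Let $\MM\subset\HH$ be a minimal nonempty closed $F^*$-invariant set. Its nonisolated points form a closed invariant subset. So either $\MM$ has no isolated point, or $\MM$ is a single orbit meeting each interval in a finite set. In the second case we call $\MM$ \emph{discrete}.

\begin{proposition}\label{PropMeasure}
If $\MM$ is not discrete, there is a nonzero, nonatomic, $F^*$-invariant Radon measure on $\HH$ supported on $\MM$.
\end{proposition}

\begin{proof}
Let $J$ be an interval meeting $\MM$; it is infinite. For an interval $I$, let $N_J(I)$ be the supremum of the number of pairwise disjoint $F^*$-translates of $J$ contained in $I$.

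This number is finite. By minimality and compactness, $I\cap\MM$ is covered by finitely many translates $\gamma_1J,\dots,\gamma_kJ$. Each translate of $J$ in $I$ meets $\MM$, and so meets some $\gamma_iJ$. If three disjoint translates in $I$ met the same $\gamma_iJ$, the middle one would be properly contained in $\gamma_iJ$. This contradicts Corollary~\ref{CorNoNesting}(1). Hence $N_J(I)\le2k$.

The function $N_J$ is monotone and $F^*$-invariant, and it vanishes on intervals missing $\MM$. If $I$ is a disjoint union of intervals $I_1,\dots,I_m$ then
\begin{equation}\label{EqAdditive}
\sum_iN_J(I_i)\le N_J(I)\le\sum_iN_J(I_i)+m-1.
\end{equation}

Fix an interval $I_0$ meeting $\MM$. Any interval $I$ is a finite disjoint union of intervals each of which misses $\MM$ or lies in a translate of $I_0$. Therefore $N_J(I)\le C_I(N_J(I_0)+1)$, where $C_I$ does not depend on $J$.

Let $J_n$ be intervals shrinking to a point of $\MM$. Every orbit in $\MM$ meets $I_0$ in an infinite set, so $N_{J_n}(I_0)\to\infty$. After passing to a subsequence, the limit
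$$\mu(I)=\lim_{n\to\infty}\frac{N_{J_n}(I)}{N_{J_n}(I_0)}$$
exists and is finite for every interval $I$. By (\ref{EqAdditive}) it is finitely additive. It extends to an invariant Radon measure supported on $\MM$, with $\mu(I_0)=1$. An atom would have infinitely many translates in $I_0$, so there is no atom.
\end{proof}

\subsection{The dual tree}

Let $\mu$ be any nonzero $F^*$-invariant Radon measure on $\HH$. Then $d(a,b)=\mu[a|b]$ is an invariant pseudometric on $O$. Of the three ways to divide four points into two pairs, at most one is realized by a half-space. Hence $d$ satisfies the four point condition. We obtain an $\R$-tree $T_\mu$ with an isometric action of $F$, and an equivariant map $j\from O\to T_\mu$ which preserves $d$ and whose image spans $T_\mu$. Each arc of $T_\mu$ lies in some $[ja,jb]$.

Computing the Gromov product shows that the projection of $jc$ to $[ja,jb]$ lies at distance
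\begin{equation}\label{EqProjection}
\mu\{H\in[a|b]\mid c\notin H\}
\end{equation}
from $ja$.

\begin{lemma}\label{LemMinimal}
The action on $T_\mu$ is nontrivial and minimal.
\end{lemma}

\begin{proof}
Suppose that $d(a,b)>0$. Let $H,H'$ be the least and greatest elements of $[a|b]$. By Lemmas~\ref{LemFat} and~\ref{LemDynamics}(2) there is $g\in F$ with $gH'\subsetneq H$. The intervals $g^i[a|b]$ for $0\le i\le k$ are disjoint subsets of $[g^ka|b]$. Thus $d(g^ka,b)\to\infty$, and $g$ is hyperbolic.

For $k\ge0$ we have $g^ka\in H$ and $g^{-k}b\notin H'$. By (\ref{EqProjection}), $[ja,jb]\subset[g^kja,g^{-k}jb]$ for all $k$. So $[ja,jb]$ lies in the translation axis of $g$, and $T_\mu$ is a union of translation axes.
\end{proof}

\subparagraph{Counting measures.} Suppose that $\mu$ is counting measure on an invariant set that meets each interval finitely. Then all the numbers (\ref{EqProjection}) are integers, and $T_\mu$ is a simplicial tree with edges of length~$1$. The successive edges of $[ja,jb]$ divide $O$ as do the successive members of the set that lie in $[a|b]$. Since any two edges lie in a common $[ja,jb]$, the oriented edges correspond bijectively to the half-spaces in the set.

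\subsection{The map from $X$}

\begin{proposition}\label{PropMonotone}
Suppose that $\mu$ is nonatomic, and let $T=T_\mu$. Then $T$ has trivial arc stabilizers and dense orbits. There is a continuous map $\rho\from X\to\wh T$ such that $Q=\rho\pi$. This map extends $j$ and has connected fibers.
\end{proposition}

\begin{proof}
\emph{Step 1: Arcs of $T$ give separations of $X$.} Let $[s,t]\subset T$ be a nondegenerate arc. Let $A_s$ and $A_t$ be the sets of $c\in O$ such that the projection of $jc$ to $[s,t]$ is $s$ and $t$, respectively. We show that there is a separation $(z;U,V)$ with
\begin{equation}\label{EqSeparate}
\cl(A_s)\subset U,\qquad \cl(A_t)\subset V.
\end{equation}
Choose $a,b\in O$ so that $ja,s,t,jb$ lie in this order on an arc. For $H\in[a|b]$ put $m(H)=\mu\{H'\in[a|b]\mid H'\subset H\}$. The number (\ref{EqProjection}) is at most $m(H)$ if $c\in H$, and at least $m(H)$ if $c\notin H$. Since $\mu$ is nonatomic, infinitely many $H$ satisfy
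$$d(ja,s)<m(H)<d(ja,t).$$
Each of these contains $A_s$ and misses $A_t$. Lemma~\ref{LemGap} now gives (\ref{EqSeparate}).

We note two further consequences. A point belonging to one of these half-spaces but not to another projects to the interior of $[s,t]$. Also, $A_s$ contains the least element of $[a|b]$, and $A_t$ contains the complement of the greatest, so both sets are infinite.

\emph{Step 2: Stabilizers and orbits.} An element fixing $[s,t]$ preserves the disjoint infinite sets $\cl(A_s)$ and $\cl(A_t)$. It is trivial by Lemma~\ref{LemDynamics}(1). If an arc of $T$ has no branch point, then by Step~1 each of its nondegenerate subarcs contains a point of the orbit $j(O)$. By Fact~\ref{FactEdge}, $T$ has dense orbits. Thus $T$ lies in the boundary of outer space, and $Q$ is defined.

\emph{Step 3: The map $\rho$.} Let $y\ne y'$ be points of $\wh T$. We claim that there is a separation $(z;U,V)$ with
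\begin{equation}\label{EqFibersApart}
j^{-1}(y)\cup\pi(Q^{-1}(y))\subset U,\qquad j^{-1}(y')\cup\pi(Q^{-1}(y'))\subset V.
\end{equation}
Choose a nondegenerate arc $[s,t]\subset T$ in the interior of the arc from $y$ to $y'$, with $s$ nearer to $y$. Take the separation (\ref{EqSeparate}). Clearly $j^{-1}(y)\subset A_s$.

Let $\delta$ be the direction at $s$ containing $y$, and let $\xi\in Q^{-1}(y)$. The set $Q^{-1}(\delta)$ is open. So $\xi$ is a limit of points $g^+\in Q^{-1}(\delta)$ with $g$ hyperbolic in $T$. For such $g$, and for $c\in O-\{g_-\}$, we have $g^njc\in\delta$ for large $n$. Hence $g^nc\in A_s$, and $g_+\in\cl(A_s)$. Therefore $\pi(\xi)\in\cl(A_s)\subset U$. The argument for $y'$ is symmetric.

By (\ref{EqFibersApart}), $Q$ is constant on the fibers of $\pi$. So $Q=\rho\pi$ with $\rho$ continuous. If $\rho(a)\ne ja$ for some $a\in O$, then (\ref{EqFibersApart}) puts $a$ in both $U$ and $V$. Thus $\rho$ extends $j$.

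\emph{Step 4: Fibers.} By (\ref{EqFibersApart}), the fiber $\rho^{-1}(y)$ is the intersection of the sets $U\cup\{z\}$, over all separations $(z;U,V)$ with $\rho^{-1}(y)\subset U$. Finite intersections of these sets are continua, by Section~\ref{SecCut}. A directed intersection of continua is connected.
\end{proof}

\section{The two alternatives}\label{SecDichotomy}

\subsection{Proof of Theorem \ref{ThmDichotomy}}

We begin by choosing a half-space with a controlled stabilizer.

\begin{lemma}\label{LemChoice}
There is $H_0\in\HH_0$ such that the axis of each nontrivial element of $F$ fixing $H_0$ is a leaf of $L$.
\end{lemma}

\begin{proof}
At least two branches at $x$ meet $O$, since $O$ is dense. Choose such a branch $B$, subject to the following condition. If $x=g_+\ne g_-$ for some $g$, then $\pi^{-1}(x)=\{g^+\}$ by Lemma~\ref{LemDynamics}(3). Since $g^+$ determines $g^-$, the point $g_-$ depends only on $x$, and we require that $g_-\notin B$. Put $H_0=B\cap O$.

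Suppose that $h\ne1$ fixes $H_0$. Since $x\notin H_0$, we have $hx\notin B$ and $x\notin hB$. If $hx\ne x$ then Lemma~\ref{LemNested} gives $B\cap hB=\emptyset$, which is false. So $hx=x$, and after inverting $h$ we may assume that $x=h_+$. For $a\in H_0$ we get $h_-=\lim h^{-n}a\in B\cup\{x\}$. By the choice of $B$ this forces $h_-=x$.
\end{proof}

Choose a minimal set $\MM$ in the closure of the orbit $F^*H_0$.

\subparagraph{Case 1: $\MM$ is discrete.} Let $S$ be the simplicial tree of the counting measure on $\MM$, subdivided if there are inversions. It is nontrivial and minimal by Lemma~\ref{LemMinimal}. Its edge stabilizers are the stabilizers in $F$ of the elements of $\MM$, and they are all conjugate.

If they are nontrivial, the elements of $\MM$ are isolated in $\HH$ by Corollary~\ref{CorNoNesting}(2). So $\MM=F^*H_0$, and (a) follows from Lemma~\ref{LemChoice}.

Suppose that they are trivial. Then there are no inversions. For $H\in\MM$, only finitely many edges of the Cayley tree leave the set $\{g\in F\mid gx\in H\}$. This set therefore determines a clopen set $D(H)\subset\bdy F$, whose complement is $D(O-H)$. If $g^+\in D(H)$ and $a\in O$ then $g^na\in H$ for large $n$, so $g_+\in\cl(H)$. By density of attracting points,
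$$\pi(D(H))\subset\cl(H).$$
The half-spaces $H\in\MM$ with $\xi\in D(H)$ and $\eta\notin D(H)$ form a chain. If $(\xi,\eta)\in L$, this chain has at most ten members, by Lemma~\ref{LemGap}. Now in a free splitting, each point of $\bdy F$ either lies in the boundary of a vertex stabilizer or corresponds to an end of the tree. In the latter case infinitely many edges separate it from any other point of $\bdy F$. So $\xi$ and $\eta$ both lie in boundaries of vertex stabilizers, and (a) holds.

\subparagraph{Case 2: $\MM$ is not discrete.} Propositions~\ref{PropMeasure} and~\ref{PropMonotone} give $T$ and $\rho$. Since $Q=\rho\pi$, we have $L\subset L(T)$. Each fiber $Y=\rho^{-1}(t)=\pi(Q^{-1}(t))$ is a continuum.

If $t\in\bdy T$, or if the stabilizer $P$ of $t$ is trivial or cyclic, then $Y$ is countable by Facts~\ref{FactQ}(3) and~\ref{FactFibers}. So $Y$ is a point. If $P$ is noncyclic then $Y-\pi(\bdy P)$ is a countable, open, proper subset of the continuum $Y$, so it is empty. This proves~(b). \qed

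\subsection{Laminations all of whose leaves fill}

\begin{lemma}\label{LemNotA}
In case (a) of Theorem~\ref{ThmDichotomy}, some leaf of $L$ is carried by a proper free factor.
\end{lemma}

\begin{proof}
Let $S$ be the simplicial tree. Suppose first that edge stabilizers are trivial. Take a leaf $(\xi,\eta)$. Then $\xi\in\bdy A$ for a vertex stabilizer $A$, which is a proper free factor. Choose $a_n\in A$ converging to $\xi$ within bounded distance of the leaf. A subsequence of the leaves $a_n^{-1}(\xi,\eta)$ converges to a leaf carried by $A$.

Suppose next that edge stabilizers are nontrivial. We use Stallings folds \cite{Stallings}. Consider simplicial $F$-trees $S'$ with trivial edge stabilizers and finitely many orbits of edges, equipped with an equivariant map $S'\to S$ taking edges to edges. One such tree is obtained from the Cayley tree by subdividing and collapsing edges. Choose one with the fewest orbits of edges.

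The map is onto by minimality, and it is not an isomorphism. So it identifies two distinct edges $e,e'$ with a common initial vertex $v$. If these were in different orbits, folding them would preserve triviality of edge stabilizers and reduce the number of orbits. Hence $e'=ge$ for some $g\ne1$. Since $S$ has no inversions, $g$ fixes $v$ and fixes the image of $e$. The action on $S'$ has no global fixed point, because the action on $S$ has none. So the stabilizer of $v$ is a proper free factor. It carries the axis of $g$, which is a leaf of $L$.
\end{proof}

To handle point stabilizers in case (b) we need two more known results. The first is the case of trivial arc stabilizers of Guirardel's structure theorem, in its relative form.

\begin{fact}[\cite{Guirardel}]\label{FactGuirardel}
Let $F$ act nontrivially and minimally on an $\R$-tree $T$ with trivial arc stabilizers. Suppose that some point stabilizer lies in no proper free factor. Then there is an invariant family of nondegenerate closed subtrees, any two sharing at most one point, such that each arc is covered by finitely many of them. The action of the stabilizer on each subtree is simplicial, or is an action on a line with dense orbits, or is dual to an arational measured foliation on a compact surface. The bipartite incidence graph of these subtrees and their intersection points is a minimal simplicial $F$-tree.
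\end{fact}

The second extends theorems of Shenitzer and Swarup.

\begin{fact}[\cite{Wilton}]\label{FactWilton}
If $F$ is the fundamental group of a finite graph of groups with infinite cyclic edge groups, then some vertex group has a nontrivial free splitting in which its incident edge groups are elliptic.
\end{fact}

\begin{lemma}\label{LemCyclic}
In case (b) of Theorem~\ref{ThmDichotomy}, if every leaf of $L$ fills then each point stabilizer of $T$ is trivial or cyclic.
\end{lemma}

\begin{proof}
Suppose that $t$ has noncyclic stabilizer $P$. Since $\pi(\bdy P)$ is connected, $\pi$ is not injective on the Cantor set $\bdy P$. So $P$ carries a leaf of $L$, and $P$ lies in no proper free factor. Apply Fact~\ref{FactGuirardel}, and let $S$ be the incidence tree.

A simplicial piece would contain an arc that is open in $T$ and meets each orbit finitely, which is impossible since orbits are dense. A piece which is a line with dense orbits is impossible, since its stabilizer is free and acts faithfully. So all pieces are dual to surfaces. Point stabilizers in such a piece are trivial or cyclic, and hence so are the edge groups of $S$. Since $P$ is noncyclic, $t$ lies in more than one piece, and $P$ is a vertex group of $S$.

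No edge group of $S$ is trivial, since $P$ is elliptic in no nontrivial free splitting of $F$. By Fact~\ref{FactWilton}, some vertex group splits freely relative to its edge groups. Refine $S$ at that vertex and collapse the original edges. The result is a nontrivial free splitting of $F$, in which the vertex groups of all other orbits are elliptic. The vertex refined must therefore be in the orbit of $t$. Consequently the group $\pi_1\Sigma$ of a surface piece lies in a proper free factor.

Only countably many points of $T$ have nontrivial stabilizer. So there is a regular leaf of the foliation on $\widetilde\Sigma$ whose image $y\in T$ has trivial stabilizer. Let $\xi\ne\eta\in\bdy\pi_1\Sigma$ be its ends. Each half-leaf is recurrent in $\Sigma$, so Fact~\ref{FactQ}(4) gives $Q(\xi)=Q(\eta)=y$. By (b) the fiber of $X$ over $y$ is a point. Hence $(\xi,\eta)$ is a leaf of $L$. It is carried by a proper free factor, a contradiction.
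\end{proof}

\section{Infinitesimal arcs}\label{SecDendrites}

We use the elementary theory of dendrites as in \cite[Chapter X]{Nadler}. In a dendrite the branches at $z$ are the components of the complement of $z$, and they are open. A subcontinuum contains the arc between any two of its points.

\subsection{Dendrites without infinitesimal arcs}

\begin{proposition}\label{PropArchimedean}
If $X=X_L$ is a nondegenerate dendrite with no infinitesimal arc, then $L=L(T)$ for a tree $T$ with dense orbits in the boundary of outer space.
\end{proposition}

\begin{proof}
Every nondegenerate arc of $X$ has a branch point in its interior. Otherwise its interior would be open in $X$, and so would contain a translate of an endpoint of $X$.

For $a,b,c,d\in O$ such that $[a,c]$ and $[b,d]$ are disjoint, call the arc joining these two arcs a \emph{bridge}. Bridges are inner arcs, and there are countably many. Since $O$ meets every branch, any arc joining two branch points is a bridge. Thus every nondegenerate arc contains a bridge.

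\emph{Step 1: A positive functional.} This is the usual Hahn--Banach construction of states on an ordered group, as in \cite{GH}. Let $u$ be the sum of the indicator functions of the arcs $[x,sx]$, for $s$ in the basis. Each inner arc lies in an arc between points of $O$, which is covered by finitely many translates of the $[x,sx]$. So for each step function $v$ the number
$$p(v)=\inf\{\kappa\in\R\mid v\preceq\kappa u\}$$
is less than $+\infty$.

If $0\preceq\kappa u$ with $\kappa<0$, then $u\preceq0$ and every inner arc is infinitesimal. It follows that $p(0)=0$, and that $p$ is a finite sublinear function. For an inner arc $\alpha$ we have $p(1_\alpha)>0$, since otherwise $n1_\alpha\preceq u$ for all $n$.

By the Hahn--Banach theorem there is a linear functional $\lambda_\alpha\le p$ with $\lambda_\alpha(1_\alpha)=p(1_\alpha)$. If $0\preceq v$ then $\lambda_\alpha(-v)\le p(-v)\le0$. So $\lambda_\alpha$ is nonnegative and $F$-invariant. Enumerate the bridges as $\alpha_1,\alpha_2,\dots$ and put $\lambda=\sum_k2^{-k}\lambda_{\alpha_k}$. The sum converges because $|\lambda_{\alpha_k}(v)|\le\max\{p(v),p(-v)\}$. The functional $\lambda$ is invariant, and it is positive on every inner arc.

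\emph{Step 2: A measure on $\HH$.} For an interval $I$, let $Z(I)$ be the set of cut points having a branch $B$ with $B\cap O\in I$. Write $I$ in the form (\ref{EqInterval}). If $[a,c]$ meets $[b,d]$ then $Z(I)$ is empty. Otherwise $Z(I)$ is the bridge between them, up to its endpoints. A partition of $I$ into intervals induces a partition of $Z(I)$, since at most one branch at any point contains $a$. Hence $\mu(I)=\lambda(1_{Z(I)})$ defines an $F^*$-invariant Radon measure.

Suppose that $Z(I)$ is infinite. Choose a branch point $w$ in the interior of the bridge, and a point $e\in O$ in a branch at $w$ that misses the bridge. Dividing $I$ according to whether $e\in H$ divides the bridge at $w$. By repetition, $I$ is a union of arbitrarily many disjoint intervals of positive measure. In particular, an isolated point of $\HH$ has measure zero.

\emph{Step 3: Removing atoms.} By Step~2 and Corollary~\ref{CorNoNesting}(2), the atoms of $\mu$ have trivial stabilizers. Each orbit of atoms meets each interval finitely. Counting measure on any $k$ of the $F^*$-orbits of atoms therefore gives a minimal simplicial tree with trivial edge stabilizers and $k$ orbits of edges.

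A vertex of valence two in this tree must lie in the image of $O$, since distinct edges divide $O$ differently. So there is at most one orbit of such vertices. A minimal free splitting with no vertex of valence two has at most $3r-3$ orbits of edges, and hence $k\le3r-2$.

It follows that each interval contains finitely many atoms. By the last paragraph of Step~2, the nonatomic part $\nu$ of $\mu$ satisfies $\nu(I)>0$ whenever $Z(I)$ is infinite.

\emph{Step 4: Injectivity.} Apply Proposition~\ref{PropMonotone} to $\nu$, obtaining $T$, $j$, and $\rho$. Suppose that a fiber of $\rho$ is nondegenerate. Being connected, it contains a bridge $[q,q']$, with $q\in[a,c]$ and $q'\in[b,d]$. The interval (\ref{EqInterval}) has positive $\nu$-measure. So $[ja,jc]$ and $[jb,jd]$ are disjoint, by (\ref{EqProjection}).

Since $\rho$ has connected fibers, $\rho^{-1}[ja,jc]$ is a continuum. It contains $a$ and $c$, and hence $q$. Thus $\rho(q)\in[ja,jc]$, and likewise $\rho(q')\in[jb,jd]$. This contradicts $\rho(q)=\rho(q')$. So $\rho$ is injective, and $L=L(T)$.
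\end{proof}

\subsection{An example}\label{SecExample}

We construct a transitive lamination whose decomposition space is a dendrite, but which is not dual to a tree with dense orbits. The idea is to glue copies of a tree together at points at infinity.

Let $A$ be the fundamental group of the punctured torus $(\R^2-\Z^2)/\Z^2$, with its standard basis. Let $T_A$ be the tree dual to the foliation of irrational slope $\theta>0$, with its map $Q_A$. Let $\xi\in\bdy A$ be the cutting sequence of a generic translate of the curve $t\mapsto(t,\theta t+\sqrt t)$, $t\ge1$.

This curve is transverse to the foliation and has infinite transverse measure. So $Q_A(\xi)\in\bdy T_A$, and $\xi$ is the only preimage of this point. On the other hand, the slope of the curve tends to $\theta$. So every line that is a limit of translates of the ray $[1,\xi)$ is a leaf of $L(T_A)$. Since $\theta$ is irrational, $\xi$ has trivial stabilizer.

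Put $F=A*\langle b\rangle$ and $C=\{b^+,b^-\}\cup\{b^n\xi\mid n\in\Z\}$. Let $L$ consist of the $F$-translates of the leaves of $L(T_A)$ and of the pairs of distinct points of $C$.

\paragraph{$L$ is a transitive lamination.} The convex hull of $C$ in the Cayley tree is the axis of $b$ with the rays $b^n[1,\xi)$ attached. A limit of translates of lines in this hull is either a translate of such a line, or a limit of translates of $[1,\xi)$. Hence $L$ is closed. Its nontrivial classes are the translates of $C$ and of the nontrivial fibers of $Q_A$. These are pairwise disjoint, so $L$ is transitive.

\paragraph{$X_L$ is a dendrite.} Let $z=\pi(C)$. The translates of $\pi(\bdy A)=\wh T_A$ are glued along the translates of $z$, in the pattern of the Bass--Serre tree of $A*\langle b\rangle$. Their union is connected and dense, so $X_L$ is a continuum. It suffices to show that any two points are separated by a third \cite[Chapter X]{Nadler}.

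Each edge of the Bass--Serre tree gives a clopen partition of $\bdy F$. The only class meeting both parts is the corresponding translate of $C$. So two points that lie in no common translate of $\wh T_A$ are separated by a translate of $z$.

For two points of $\wh T_A$, extend $Q_A$ over $\bdy F$ by giving it the value $Q_A(a\xi)$ on all words beginning with $ab^{\pm1}$, for $a\in A$. This extension is continuous. Indeed, if $a_n\to\zeta\in\bdy A$ and $a_n\xi\to\zeta'\ne\zeta$, then $(\zeta,\zeta')$ is a limit of translates of $[1,\xi)$, and so $Q_A(\zeta)=Q_A(\zeta')$. The extension descends to a retraction $X_L\to\wh T_A$, under which each point of $T_A$ has one preimage. Any interior point of the arc between the two given points therefore separates them in $X_L$.

\paragraph{$L$ is not dual to a tree with dense orbits.} Suppose that $L=L(T)$, so that $X_L=\wh T$. The metric of $T$ gives an $A$-invariant, nonatomic, positive length to the arcs of $T_A$. This is a transverse measure for the foliation. By unique ergodicity of irrational rotations it is a positive multiple of the original one. So an arc from a point of $T_A$ to $z=Q_A(\xi)$ has infinite length. But $z$ is a cut point of $X_L$, so this arc lies in $T$, a contradiction. By Theorem~\ref{ThmDense}, $X_L$ has an infinitesimal arc.

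\end{document}
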